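\documentclass[12pt,notitlepage]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Int}{Int}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}

\begin{document}

\title[Bing-Whitehead Cantor sets]{Distinguishing Bing-Whitehead Cantor sets by counting tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garity, Repov\v{s}, Wright and \v{Z}eljko proved that equivalently embedded Bing-Whitehead Cantor sets in $S^3$ have defining sequences that agree apart from finitely many Whitehead stages. Their proof moves one sequence onto the other, using geometric index and a case analysis of intersection curves. We give a short proof that needs neither. For each subset of the Cantor set, we count the defining solid tori that meet the Cantor set in exactly that subset. An argument with $\Z^2$ acting on a tree shows that, with finitely many exceptions, these counts do not depend on the defining sequence. The theorem follows by comparing the counts. The proof applies to all Bing-Whitehead compacta, whether or not they are Cantor sets.
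\end{abstract}
\maketitle

\section{Background}

Call two compact subsets of $S^3$ \emph{equivalently embedded} if some homeomorphism of $S^3$ carries one onto the other.

The first wild Cantor set is due to Antoine \cite{An20}. Sher \cite{Sh68} distinguished Cantor sets of Antoine's type by showing that they determine their defining sequences. Bing-Whitehead Cantor sets, which go back to DeGryse and Osborne \cite{DO74}, are harder to tell apart because their complements are simply connected. Ancel and Starbird \cite{AS89} and Wright \cite{Wr89} determined which sequences of Bing and Whitehead links can define a Cantor set. Garity, Repov\v{s}, Wright and \v{Z}eljko \cite{GRWZ11} then proved \v{Z}eljko's conjecture \cite{Ze00} that the Cantor set determines the sequence up to finitely many Whitehead stages.

The proof in \cite{GRWZ11} starts from Wright's incompressibility results and Schubert's theory of geometric index. It removes the intersections between two families of tori, treating the possible slopes separately, and then matches the stages by induction. Finally it excludes periodic sequences by the criterion of \cite{AS89,Wr89}. The only other treatment we know, \cite{GRW14}, uses the same method.

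We replace all of this with a count. For a count it is enough to know each torus up to homotopy, which can be read from the fundamental group, so the two families of tori never have to be made disjoint. The only geometric input is the classical hyperbolic structure on the exteriors of the Whitehead link and the Borromean rings, and we include a construction of it. The proof uses no result of \cite{GRWZ11}, \cite{AS89} or \cite{Wr89}.

Several ideas come from earlier work. That tori between hyperbolic pieces are canonical is the principle behind the decomposition of Jaco--Shalen and Johannson \cite{JS79,Jo79}, though we do not need their theorem. Related uniqueness results for Whitehead manifolds are due to Brown \cite{Br92} and Myers \cite{My93}. The tree argument is standard Bass--Serre theory \cite{Se80}. From \cite{GRWZ11} we take the idea of placing late stages of each sequence inside an early stage of the other, and the observation that a mismatch of levels forces periodicity.

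Section \ref{PropertiesSection} describes the construction and states the theorem. Section \ref{ToriSection} finds the essential tori for one defining sequence, and Section \ref{CountSection} compares two sequences. The theorem is proved in Section \ref{MainSection}, and two questions follow.

\section{Properties of Bing and Whitehead Links}\label{PropertiesSection}

\subsection{Bing and Whitehead Links}
Let $D$ be the closed disk of radius $2$ about the origin of $\R^2$. A \emph{clasp} is the cylinder $D\times[0,3]$ together with the two hooked polygonal arcs
\begin{align*}
\alpha&:\ (-1,0,0),\ (-1,0,2),\ (1,0,2),\ (1,0,0),\\
\beta&:\ (0,-1,3),\ (0,-1,1),\ (0,1,1),\ (0,1,3).
\end{align*}
The usual model of the Whitehead curve in a solid torus is one clasp with its ends glued together. The usual model of the two Bing curves is a cycle of two clasps glued end to end. See \cite[Figure 1]{GRWZ11}.

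A \emph{Whitehead link} or \emph{Bing link} $K$ in a solid torus $T$ is the image of a regular neighborhood of these curves under a homeomorphism from the model onto $T$. We call $T-\Int K$ a \emph{piece}. A piece is homeomorphic to the exterior in $S^3$ of the two-component Whitehead link or of the Borromean rings.

\subsection{Construction of Bing-Whitehead Compacta}
A \emph{defining sequence} $M=(M_i)_{i\geq0}$ begins with a tame solid torus $M_0\subset S^3$. Each later stage $M_{i+1}\subset\Int M_i$ consists either of a Bing link in every component of $M_i$ or of a Whitehead link in every component. Both kinds of stage occur infinitely often. The components of the stages are the \emph{defining solid tori}.

\begin{definition}
The set $X=\bigcap_i M_i$ is a \emph{Bing-Whitehead compactum}. We write $X=BW(m_1,m_2,\ldots)$ if, for each $p$, exactly $m_1+\dots+m_p$ Bing stages precede the $p$th Whitehead stage.
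\end{definition}

\begin{definition}
The \emph{multiplicity} $\mu_M(A)$ of a subset $A\subset X$ is the number of defining solid tori $T$ of $M$ with $T\cap X=A$. A set of positive multiplicity is an \emph{$M$-block}.
\end{definition}

A Whitehead stage leaves the sets $T\cap X$ unchanged, and a Bing stage splits each of them into two nonempty sets that are open and closed in $X$. So the blocks form a binary tree under inclusion, with $X$ at level $0$, and the $2^k$ blocks of level $k$ partition $X$. Every block of level $k$ has multiplicity
\begin{equation}\label{multiplicity}
u_k=1+\#\{p\geq1 : m_1+\dots+m_p=k\}.
\end{equation}

\subsection{Geometric Properties}
The following fact is classical \cite[Sections 3.3 and 3.4]{Th80}. For completeness we give a direct construction. It combines the right-angled bipyramid used for the Borromean rings in \cite{Ma24} with Adams's regluing along thrice-punctured spheres \cite{Ad85}. Only the statement is used later.

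\begin{lemma}\label{hyperbolic}
Each piece is homeomorphic to a complete hyperbolic $3$-manifold of finite volume with disjoint open horoball neighborhoods of its cusps removed.
\end{lemma}

\begin{proof}
The tetrahedron in the Poincar\'e ball with vertices $0,e_1,e_2,e_3$ has dihedral angle $\pi/2$ at the edges through $0$ and $\pi/4$ at the others. Its double along the ideal face is a right-angled bipyramid $\Pi$. Small horospheres placed symmetrically at the three ideal vertices meet $\Pi$ in congruent squares.

Delete $\alpha$, $\beta$ and $\sigma=\partial D\times[0,3]$ from a clasp, and regard them as ideal vertices. The planes $x=0$ and $y=0$ cut what remains into four quarters, which are related by reflections. Put $o=(0,0,0)$ and $o'=(0,0,3)$. The faces of a quarter are the triangles $o\alpha\sigma$ in the bottom, $o'\beta\sigma$ in the top, $o\alpha\beta$ and $o'\alpha\sigma$ in $y=0$, and $o'\alpha\beta$ and $o\beta\sigma$ in $x=0$. Thus each quarter can be identified with $\Pi$.

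Since all angles are right, the four copies of $\Pi$ form a hyperbolic manifold whose top and bottom are totally geodesic thrice-punctured spheres. Every homeomorphism between such surfaces is isotopic to an isometry, so the ends of the clasps can be glued isometrically. In each end, the squares trace a horocycle four sides long around $\sigma$ and two sides long around each of the other punctures. The squares therefore fit together into closed horospherical cross sections of the cusps. Hence the structure is complete, and cutting along these sections leaves the piece.
\end{proof}

\subsection{Main Result}
For Cantor sets, the following is the Main Theorem of \cite{GRWZ11}.

\begin{theorem}[\textbf{Main Theorem}]\label{MainTheorem}
Suppose that the Bing-Whitehead compacta $X_1=BW(m_1,m_2,\ldots)$ and $X_2=BW(n_1,n_2,\ldots)$, with defining sequences $M$ and $N$, are equivalently embedded. Then there are $p$ and $q$ with
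\[
m_1+\dots+m_p=n_1+\dots+n_q
\quad\text{and}\quad
m_{p+k}=n_{q+k}\ \text{ for all }k\geq1.
\]
\end{theorem}

\begin{remark}
As noted in \cite{Ze00,GRWZ11}, the converse holds for Cantor sets built in the standard way. This means that the first solid torus is unknotted and each link is inserted by a map respecting orientation and preferred longitudes. We recall their argument.

Let $M_a$ and $N_b$ be the $p$th and $q$th Whitehead stages. They are trivial links with equally many components, so an orientation preserving homeomorphism $h_0$ of $S^3$ takes one to the other. Suppose that $h_t(M_{a+t})=N_{b+t}$. In each component of $N_{b+t}$, the links $h_t(M_{a+t+1})$ and $N_{b+t+1}$ are untwisted copies of the same model, and the model is symmetric under a half-turn reversing the core. So an isotopy supported in $N_{b+t}$ matches them and gives $h_{t+1}$. The diameters of the components tend to $0$ in both sequences. Hence $h_t$ and $h_t^{-1}$ converge uniformly, and $\lim h_t$ is a homeomorphism taking $X_1$ to $X_2$.
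\end{remark}

\begin{corollary}[\cite{GRWZ11}]
The Bing-Whitehead Cantor sets fall into uncountably many equivalence classes.
\end{corollary}

\begin{proof}
By \cite{AS89,Wr89}, $BW(m_1,m_2,\ldots)$ can be built as a Cantor set when $\sum m_i2^{-i}$ diverges. This holds for the uncountably many sequences with $m_i\in\{2^i,2^i+1\}$. Each of them shares a tail with only countably many others.
\end{proof}

\section{Essential Tori}\label{ToriSection}

Fix a defining sequence for $X$ and a defining solid torus $T$. The manifold $T-X$ is a locally finite union of pieces, glued along the boundaries of the defining solid tori inside $T$.

Let $Y$ be either a single piece or $T-X$, and let $\widetilde Y$ be its universal cover. A \emph{wall} is a component of the preimage in $\widetilde Y$ of a torus $\partial R\subset Y$, where $R$ is a defining solid torus.

\begin{lemma}\label{walls}
In both cases the following hold.
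\begin{enumerate}
\item $\widetilde Y$ is contractible and every wall is a plane.
\item A nontrivial deck transformation preserves at most one wall.
\item Every group $G\cong\Z^2$ of deck transformations preserves a wall.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1: $Y$ is a piece.} By Lemma \ref{hyperbolic}, $\widetilde Y$ is $\Hyp^3$ with a family of open horoballs removed. The walls are the disjoint horospheres bounding them, and the deck group acts freely and properly on $\Hyp^3$ by orientation preserving isometries. This gives (1). An isometry preserving two of the horoballs fixes the shortest segment between them, which gives (2).

For (3), take $g\neq1$ in $G$. Then $g$ is parabolic, since otherwise $G$ would act freely and properly on the axis of $g$. As $Y$ is compact, $g$ moves all points of $\widetilde Y$ by at least some $\epsilon>0$. A small horoball at the fixed point of $g$ is $g$-invariant, and its points move by less than $\epsilon$. It therefore lies in a removed horoball, so $g$ preserves a wall. This wall is unique by (2), and $G$ preserves it because $G$ commutes with $g$.

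\emph{Case 2: $Y=T-X$.} By Case 1, the boundary tori of a piece are $\pi_1$-injective in it. The factors of an amalgamated free product inject, so van Kampen's theorem shows that every piece is $\pi_1$-injective in $Y$. Thus $\widetilde Y$ is a union of universal covers of pieces, which we call \emph{chambers}, glued along walls that are planes.

Form a graph with a vertex for each chamber and for each wall, joining every chamber to its walls. This graph is a retract of $\widetilde Y$, so it is a tree. Hence $\widetilde Y$ is built by attaching contractible chambers one at a time, each along a single plane. This proves (1).

A deck transformation preserving two walls fixes the path between them in the tree. It therefore preserves a chamber and two walls of that chamber, and so is trivial by Case 1. This proves (2).

The tree is bipartite, with the two types of vertex preserved, so $G$ acts without inverting edges. Since $\Z^2$ is not a free group, the action is not free, and some $g\neq1$ in $G$ fixes a vertex. The fixed set of $g$ is a $G$-invariant subtree, and by (2) it contains at most one wall. If it contains a wall, then $G$ preserves that wall. If not, it is a single chamber. Then $G$ preserves this chamber, and Case 1 gives (3).
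\end{proof}

We use the lemma in the following form. Parts (a) and (b) are analogues of \cite[Theorems 4.3 and 4.4]{Wr89}.

\begin{corollary}\label{tori}
Let $R,R'\subset T$ be defining solid tori.
\begin{enumerate}
\item[(a)] The torus $\partial R$ is $\pi_1$-injective in $T-X$.
\item[(b)] If an essential loop in $\partial R$ is freely homotopic in $T-X$ to a loop in $\partial R'$, then $R=R'$.
\item[(c)] Every $\pi_1$-injective map of a torus into $T-X$ is homotopic in $T-X$ to a map into the boundary of a defining solid torus contained in $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) holds because walls are planes. Lifting the homotopy in (b) gives a nontrivial deck transformation that preserves a wall over $\partial R$ and a wall over $\partial R'$. These walls coincide by (2). In (c), the image of the fundamental group is conjugate into some $\pi_1(\partial R)$ by (3). The resulting homomorphism to $\pi_1(\partial R)$ is induced by a map into $\partial R$. This map is homotopic to the given one because $T-X$ is aspherical by (1).
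\end{proof}

\section{Comparing Defining Sequences}\label{CountSection}

\begin{theorem}\label{CountTheorem}
If $M$ and $N$ are defining sequences for the same compactum $X$, then $\mu_M(A)=\mu_N(A)$ for all but finitely many $A\subset X$.
\end{theorem}

\begin{proof}
By compactness there are $a$ and $b$ with
\[
N_b\subset M_a\subset N_0 .
\]
Let $S$ be a component of some $N_j$ with $j\geq b$, and let $T$ be the component of $M_a$ that contains it. By Corollary \ref{tori}(a) for $N$, the torus $\partial S$ is $\pi_1$-injective in $N_0-X$, and hence in the smaller space $T-X$. By Corollary \ref{tori}(c) for $M$, its inclusion is homotopic in $T-X$ to a map
\[
f_S\colon\partial S\to\partial S^*,
\]
where $S^*\subset T$ is a defining solid torus of $M$. The map $f_S$ is again $\pi_1$-injective.

\emph{We have $S^*\cap X=S\cap X$.} In $H_2(T-X)$ we have $[\partial S]=r[\partial S^*]$, where $r=\deg f_S$. Here $r\neq0$, since it is the determinant of an injection $\Z^2\to\Z^2$. Delete a point outside $T$, so that $T\subset\R^3$, and let $x\in T\cap X$. In $H_2(\R^3-\{x\})\cong\Z$, the class $[\partial S]$ is nonzero exactly when $x\in S$, and $[\partial S^*]$ is nonzero exactly when $x\in S^*$. So $x\in S$ if and only if $x\in S^*$.

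\emph{The assignment $S\mapsto S^*$ is injective.} Suppose that $S_1^*=S_2^*$. The images of $\pi_1(\partial S_1)$ and $\pi_1(\partial S_2)$ have finite index in $\pi_1(\partial S_1^*)\cong\Z^2$, so they share a nontrivial element. An essential loop in $\partial S_1$ is therefore freely homotopic to a loop in $\partial S_2$ within $M_a-X\subset N_0-X$. By Corollary \ref{tori}(b) for $N$, we get $S_1=S_2$.

It follows that $\mu_N(A)\leq\mu_M(A)$, unless $A$ is one of the finitely many blocks cut out by components of $N_0,\dots,N_{b-1}$. Exchanging $M$ and $N$ gives the reverse inequality, again with finitely many exceptions.
\end{proof}

\section{Proof of the Main Result}\label{MainSection}

A homeomorphism of $S^3$ carries defining sequences to defining sequences, so we may assume that $X_1=X_2=X$. Let $u_t$ and $v_t$ be the multiplicities of the blocks of level $t$ for $M$ and for $N$. We first show that $u_t=v_t$ for all large $t$.

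Call $E\subset X$ \emph{exceptional} if $\mu_M(E)\neq\mu_N(E)$. Such a set is a block for one of the sequences, so it splits into two nonempty sets that are open and closed in $X$. It cannot lie in an $M$-block of every level, because a nested intersection of components of the $M_i$ is a connected subset of $X$. By Theorem \ref{CountTheorem} there are only finitely many exceptional sets. We can therefore choose $k$ so that none of the $M$-blocks $A_1,\dots,A_{2^k}$ of level $k$ contains one.

Now $\mu_M$ and $\mu_N$ agree on all subsets of $A_s$. So $A_s$ is an $N$-block, say of level $\ell_s$, and the two trees of blocks below $A_s$ coincide, with the same multiplicities. Thus
\begin{equation}\label{shift}
u_{k+t}=v_{\ell_s+t}\qquad\text{for all }t\geq0\text{ and }1\leq s\leq2^k.
\end{equation}
Put $L=\max_s\ell_s$. Counting the $N$-blocks of level $L$ gives
\begin{equation}\label{count}
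2^L=\sum_{s=1}^{2^k}2^{L-\ell_s},
\end{equation}
and in particular $L\geq k$.

The integers $e$ such that $v_{t+e}=v_t$ for all large $t$ form a subgroup $d\Z$ of $\Z$, with $d\geq0$. By \eqref{shift} it contains every $L-\ell_s$. We claim that it contains $L-k$. If $d=0$, every term of the sum in \eqref{count} is $1$, so $L=k$. If $d>0$, every term is congruent to $1$ modulo the odd number $2^d-1$. This number then divides $2^L-2^k$, hence also $2^{L-k}-1$, and so $d$ divides $L-k$. This proves the claim. Taking $\ell_s=L$ in \eqref{shift}, we get
\[
u_t=v_{t+L-k}=v_t
\]
for all $t$ at least some $t_0$.

By \eqref{multiplicity}, each integer $t\geq t_0$ occurs equally often in the two nondecreasing, unbounded sequences $(m_1+\dots+m_p)_{p\geq1}$ and $(n_1+\dots+n_q)_{q\geq1}$. Let $p$ and $q$ be the first indices at which these sequences are at least $t_0$. From these indices on, the sequences agree term by term. Hence $m_1+\dots+m_p=n_1+\dots+n_q$, and taking differences gives $m_{p+i}=n_{q+i}$ for all $i\geq1$. This proves Theorem \ref{MainTheorem}. \qed

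\section{Questions}

\begin{enumerate}
\item It is asked in \cite{GRWZ11} whether the theorem extends to the examples of \cite{DO74} in higher dimensions. Section \ref{CountSection} uses only homotopy and homology. Do those examples satisfy a substitute for Corollary \ref{tori}?
\item Multiplicities ignore the handedness of the clasps and any twisting of the links. What is the classification when these are allowed to vary?
\end{enumerate}

\begin{thebibliography}{GRW\v{Z}11}

\bibitem[Ada85]{Ad85}
C.~C. Adams, \emph{Thrice-punctured spheres in hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{287} (1985), 645--656.

\bibitem[Ant20]{An20}
L.~Antoine, \emph{Sur la possibilit\'e d'\'etendre l'hom\'eomorphie de deux figures \`a leurs voisinages}, C. R. Acad. Sci. Paris \textbf{171} (1920), 661--663.

\bibitem[AS89]{AS89}
F.~D. Ancel and M.~P. Starbird, \emph{The shrinkability of Bing-Whitehead decompositions}, Topology \textbf{28} (1989), 291--304.

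\bibitem[Bro92]{Br92}
E.~M. Brown, \emph{Unknotted solid tori and genus one Whitehead manifolds}, Trans. Amer. Math. Soc. \textbf{333} (1992), 835--847.

\bibitem[DO74]{DO74}
D.~G. DeGryse and R.~P. Osborne, \emph{A wild Cantor set in $E^n$ with simply connected complement}, Fund. Math. \textbf{86} (1974), 9--27.

\bibitem[GRW14]{GRW14}
D.~Garity, D.~Repov\v{s}, and D.~Wright, \emph{Simply connected open $3$-manifolds with rigid genus one ends}, Rev. Mat. Complut. \textbf{27} (2014), 291--304; arXiv:1411.3514.

\bibitem[GRW\v{Z}11]{GRWZ11}
D.~Garity, D.~Repov\v{s}, D.~Wright, and M.~\v{Z}eljko, \emph{Distinguishing Bing-Whitehead Cantor sets}, Trans. Amer. Math. Soc. \textbf{363} (2011), 1007--1022; arXiv:0810.3431.

\bibitem[Joh79]{Jo79}
K.~Johannson, \emph{Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Mathematics, vol. 761, Springer, Berlin, 1979.

\bibitem[JS79]{JS79}
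W.~Jaco and P.~B. Shalen, \emph{Seifert fibered spaces in $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no. 220.

\bibitem[Mar24]{Ma24}
B.~Martelli, \emph{Five tori in $S^4$}, 2024, arXiv:2401.03460.

\bibitem[Mye93]{My93}
R.~Myers, \emph{On mapping class groups of contractible open $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{335} (1993), 1--46.

\bibitem[Ser80]{Se80}
J.-P. Serre, \emph{Trees}, Springer, Berlin, 1980.

\bibitem[She68]{Sh68}
R.~B. Sher, \emph{Concerning wild Cantor sets in $E^3$}, Proc. Amer. Math. Soc. \textbf{19} (1968), 1195--1200.

\bibitem[Thu80]{Th80}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1980; electronic edition, MSRI, 2002.

\bibitem[Wri89]{Wr89}
D.~G. Wright, \emph{Bing-Whitehead Cantor sets}, Fund. Math. \textbf{132} (1989), 105--116.

\bibitem[\v{Z}el00]{Ze00}
M.~\v{Z}eljko, \emph{On embeddings of Cantor sets into Euclidean spaces}, Ph.D. thesis, University of Ljubljana, 2000.

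\end{thebibliography}

\end{document}
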